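\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Ex}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}

\begin{document}

\title{Counting Powers of Hamilton Cycles in Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuckler and Kahn found, up to a factor $e^{o(n)}$, the least number of Hamilton cycles in an $n$-vertex graph of given minimum degree above $n/2$. We study the same question for the $k$-th power of a Hamilton cycle. Minimum degree $(1-\beta)n$ forces at least $(1-k\beta-o(1))^n\,n!$ copies whenever $k\beta<1/2$, and also whenever $k\beta\le 1-\eps$ and $k\ge k_0(\eps)$. The constant is optimal when $1/\beta$ is an integer, and is attained by the Tur\'an graph rather than by a random graph. The main step is to construct an exchangeable random clique with uniform marginals, in which each vertex has large entropy given the others. The degrees closest to the P\'osa--Seymour threshold are not covered.
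\end{abstract}

\section{Introduction}
Once a minimum degree condition is known to force a spanning subgraph, one can ask how many copies it forces. For Hamilton cycles, S\'ark\"ozy, Selkow and Szemer\'edi \cite{SSS} showed that Dirac's condition gives $e^{-O(n)}n!$ copies. Cuckler and Kahn \cite{CK1,CK2} then identified the base of the exponential: minimum degree $pn\ge n/2$ gives $(p-o(1))^n n!$ copies, as many as in a random graph of density $p$. Similar theorems are now known for spanning trees \cite{JS} and for Hamilton cycles in hypergraphs \cite{FHM,JX}. In each case the random object is extremal.

This paper concerns powers of cycles. Call a sequence of vertices a {\em $k$-walk} if any two terms at most $k$ apart are adjacent, and a {\em $k$-path} if also its terms are distinct. For an $n$-vertex graph $G$, write $\Psi_k(G)$ for the number of orderings of the vertices in which any two terms at cyclic distance at most $k$ are adjacent. Up to a factor $2n$, this is the number of $k$-th powers of Hamilton cycles. Set
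\[ c_k(\beta):=\liminf_{n\to\infty}\ \min\left\{ (\Psi_k(G)/n!)^{1/n}:\ |V(G)|=n,\ \delta(G)\ge(1-\beta)n\right\}. \]
The P\'osa--Seymour conjecture, proved for large $n$ by Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}, says that $\Psi_k(G)>0$ when $\beta\le 1/(k+1)$. The methods of \cite{MPS,JLS} give $c_k(\beta)>0$ for $\beta<1/(k+1)$, and the Cuckler--Kahn theorem says that $c_1(\beta)=1-\beta$. We know of no published determination of $c_k(\beta)$ with $k\ge2$ and $0<\beta\le 1/(k+1)$.

\begin{Theorem}\label{T:main}
We have $c_k(\beta)\ge 1-k\beta$ in each of the following cases:\\
(a) $k\ge1$ and $k\beta<1/2$;\\
(b) $k\beta\le 1-\eps$ and $k\ge k_0(\eps)$, for any $\eps>0$.\\
In both cases equality holds when $1/\beta$ is an integer.
\end{Theorem}

So $c_k(1/q)=1-k/q$ for all integers $q>2k$, and for all integers $q\ge(1+o(1))k$ as $k\to\infty$. The theorem falls short of the whole range $q\ge k+1$; see section \ref{sec:directions}.

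\subsection{Elementary observations}\label{sec:obs}
(i) Let $G$ be complete $q$-partite with parts of size $n/q$, where $q>k$. An ordering is specified by the sequence of parts it visits and by an ordering of each part. After the first $k$ steps there are $q-k$ choices for the next part, so
\[ \Psi_k(G)\le q^k(q-k)^{n-k}((n/q)!)^q=(1-k/q+o(1))^n\,n! . \]
Hence $c_k(1/q)\le 1-k/q$, and only the lower bound in Theorem \ref{T:main} needs proof. For $k\ge2$ this is smaller than the value $(1-1/q)^k$ for a random graph.

\smallskip\noindent
(ii) Taking $q=\lceil 1/\beta\rceil$ in (i) gives $c_k(\beta)\le 1-k\beta+k\beta^2$. With case (b), this shows
\[ \sup_{0<\beta\le 1/(k+1)}|c_k(\beta)-(1-k\beta)|\to0\quad\mbox{as }k\to\infty . \]

\noindent
(iii) Any $k$ vertices have at least $(1-k\beta)n$ common neighbors, so the constant $1-k\beta$ is what a greedy count suggests. But a greedy walk visits some vertices more often than others, and the unused vertices lose the degree condition. The problem is to remove this bias without losing any entropy.

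\subsection{Techniques}
As in \cite{CK1,JX}, the count comes from running a random walk through the unused vertices (section \ref{sec:count}). Our walk is generated by a random $(k+1)$-clique, whose existence is Proposition \ref{P:clique}.

To build that clique we must extend a random $k$-clique by a vertex whose distribution is uniform. When $k\beta<1/2$ this is a Dirac-type matching problem, and a weighted form of the entropy bound of \cite{CK2} solves it (Lemma \ref{L:dirac}). When $k\beta>1/2$ the degree conditions no longer imply Hall's condition, and the random $k$-clique has to be chosen with care.

Most of what is new is therefore in section \ref{sec:large}. We repeatedly replace a member of the clique by a new vertex. During the first $O(k)$ steps the clique is concentrated, and this is enough for each extension to have the required entropy. One might expect to have to run the process to equilibrium. Instead, a single parameter measuring the distance of $G$ from a Tur\'an graph bounds both the surplus entropy of each step (from below) and the drift of the entropy of the clique (from above). So some time within $O(k)$ steps is already good enough.

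\subsection{Directions for future research}\label{sec:directions}
We conjecture that $c_k(1/q)=1-k/q$ for all integers $q\ge k+1$. For fixed $k$ our results leave out $k+1\le q\le 2k$, and for large $k$ they leave out $q=(1+o(1))k$. Near $q=k+1$ the vertex weights that remove the bias need not have bounded ratio, and section \ref{sec:large} relies on such a bound. When $1/\beta$ is not an integer we do not know the exact value of $c_k(\beta)$.

\section{Three basic techniques}\label{sec:basic}
Throughout, $G$ has vertex set $V$ of size $n$ and minimum degree at least $(1-\beta)n$. Write $\mu$ for the uniform distribution on $V$; integrals are with respect to $\mu$. Put $H(u,v)=0$ if $u$ and $v$ are adjacent, and $H(u,v)=1$ otherwise, in which case we say they {\em conflict}. Each vertex conflicts with itself, and $\int H(u,\cdot)\le\beta$ for all $u$. Write $N(S)$ for the common neighborhood of a clique $S$.

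\subsection{Balanced random cliques}
Cliques are ordered. A random clique of size $j$ is {\em balanced} if a uniformly chosen member has distribution $\mu$. For a balanced $S$ of size $j$, the union bound gives
\begin{equation}\label{two-sided}
\mu(N(S))\ge1-j\beta,\qquad \Pr(u\in N(S))\ge 1-j\beta\quad\forall u\in V .
\end{equation}
Write $\Ent$ for Shannon entropy. Normalize it by setting $h(S)=\Ent(S)-j\log n$ for a random $S\in V^j$, and $h(U|S)=\Ent(U|S)-\log n$ for a random vertex $U$.

Write $\bar S$ for $S$ in uniform random order. Suppose $U\in N(S)$, and the conditional distribution of $U$ does not depend on the order of $S$. Random reordering cannot decrease entropy, so $X=(S,U)$ satisfies
\begin{equation}\label{sym}
h(\bar X)\ge h(\bar S)+h(U|S).
\end{equation}

\begin{proposition}\label{P:clique}
In either case of Theorem \ref{T:main}, $G$ has an exchangeable balanced random clique $(X_1,\ldots,X_{k+1})$ with
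\[ h(X_{k+1}|X_1,\ldots,X_k)\ge\log(1-k\beta). \]
\end{proposition}

Such a clique generates random $k$-walks $(Y_1,\ldots,Y_L)$ of any length $L>k$. Take the order-$k$ Markov chain in which every $k+1$ consecutive terms are distributed as $X$. Each $Y_i$ is uniform. By exchangeability $h(X_{j+1}|X_1,\ldots,X_j)$ is non-increasing in $j$, so
\begin{equation}\label{walk}
h(Y_1,\ldots,Y_L)\ge L\log(1-k\beta).
\end{equation}

\subsection{Reweighting}
For weights $\lambda:V\to(0,\infty)$ write $\lambda(B)=\int_B\lambda$. Let $\nu^\lambda_S$ be the distribution with density $\lambda\one_{N(S)}/\lambda(N(S))$. Given a random clique $S$, pick $U$ from $\nu^\lambda_S$. Then $U$ has density
\begin{equation}\label{density}
f(u)=\lambda(u)\,\Ex\left[\frac{\one\{u\in N(S)\}}{\lambda(N(S))}\right].
\end{equation}
As in Sinkhorn's matrix scaling \cite{Sink}, we choose $\lambda$ to minimize
\[ \Phi(\lambda):=\Ex\log\lambda(N(S))-\int\log\lambda . \]
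Direct calculation gives
\begin{equation}\label{grad}
\frac{\partial\Phi}{\partial\log\lambda(u)}=\frac{f(u)-1}{n},\qquad\mbox{and}\qquad h(U|S)=\Phi(\lambda)\ \mbox{ if } f\equiv1 .
\end{equation}

\begin{lemma}\label{L:dirac}
If $S$ is balanced of size $j$ and $\sigma:=1-j\beta>1/2$, then there is a $\lambda$ with $f\equiv1$ and $\Phi(\lambda)\ge\log\sigma$.
\end{lemma}
\begin{proof}
Let $B$ be a non-empty proper subset of $V$. By (\ref{two-sided}), the probability that $N(S)$ meets $B$ is at least $\sigma$, and equals $1$ if $\mu(B)>1-\sigma$. In either case it exceeds $\mu(B)$. Applying this to the level sets of $\log\lambda$ gives
\[ \Phi(\lambda)+\log n\ \ge\ \Ex\max_{N(S)}\log\lambda-\int\log\lambda\ \ge\ c\,(\max\log\lambda-\min\log\lambda) \]
for some $c>0$ not depending on $\lambda$. Since $\Phi$ is invariant under scaling, its minimum is attained, and there $f\equiv1$.

Put $y=1/\lambda(N(S))$. Let $a$ and $b$ be the integrals over $[0,\sigma]$ of the quantile functions of $\lambda$ and of $y$, respectively. The first part of (\ref{two-sided}) gives $y\le1/a$. The second part, with (\ref{density}), gives $\lambda\le1/b$. Use Jensen's inequality on the lowest $\sigma$ of each distribution, and these bounds on the rest:
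\[ \int\log\lambda\le\sigma\log\frac a\sigma-(1-\sigma)\log b,\qquad \Ex\log y\le\sigma\log\frac b\sigma-(1-\sigma)\log a . \]
Also $a\le\sigma\max\lambda\le\sigma/b$. Adding,
\[ -\Phi(\lambda)\le(2\sigma-1)\log(ab)-2\sigma\log\sigma\le-\log\sigma. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:clique}, case (a)]
Applying Lemma \ref{L:dirac} for $j=0,\ldots,k-1$ shows that balanced $k$-cliques exist. Among the exchangeable ones, choose $S$ to maximize $h(S)$. Extend $S$ by Lemma \ref{L:dirac} and reorder at random, to get $(X_1,\ldots,X_{k+1})$. By (\ref{sym}) its normalized entropy is at least $h(S)+\log(1-k\beta)$. By maximality, $h(X_1,\ldots,X_k)\le h(S)$. Now subtract.
\end{proof}

\subsection{Connecting two cliques}
The next lemma, and the idea of its proof, are due to Dudek, Reiher, Ruci\'nski and Schacht \cite{DRRS}. We include the short argument.

\begin{lemma}\label{L:connect}
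For $k\ge1$ and $\tau>0$ there exist $\ell\ge1$ and $0<\rho\le1$ with the following property. If $(k+1)\beta\le1-\tau$, then for any two $k$-cliques $P,Q$ there are at least $\rho n^\ell$ sequences $W\in V^\ell$ such that $PWQ$ is a $k$-walk.
\end{lemma}
\begin{proof}
Use induction, starting from the empty statement for $k=0$ with $\ell=0$. Let $\ell'$ be the length for $k-1$, and fix a multiple $p$ of $k$ with $p\ge2k+\ell'$. Call $(w_1,\ldots,w_p)$ {\em suitable} if it is a $(k-1)$-walk, and both $Pw_1\ldots w_k$ and $w_{p-k+1}\ldots w_pQ$ are $k$-walks.

Fix a vertex $u$. Extend $P$ as a $k$-walk by $p-k-\ell'$ vertices of $N(u)$, and extend $Q$ backwards by $k$ vertices of $N(u)$. There are at least $\tau n$ choices at each step. Since $k\beta/(1-\beta)\le1-\tau$, the inductive hypothesis applies in $G[N(u)]$, and joins the two extensions into a suitable sequence. So $N(u)$ contains at least $\rho'n^p$ suitable sequences, for some $\rho'=\rho'(k,\tau)>0$.

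Write $z(w)$ for the number of common neighbors of a suitable sequence $w$. Then $\sum_wz(w)\ge\rho'n^{p+1}$, so by convexity $\sum_wz(w)^s\ge(\rho')^sn^{p+s}$, where $s=p/k-1$. Inserting common neighbors of $w$ after each of $w_k,w_{2k},\ldots,w_{sk}$ gives a $k$-walk from $P$ to $Q$. So take $\ell=p+s$.
\end{proof}

\section{The large $k$ setting}\label{sec:large}
Here we prove case (b) of Proposition \ref{P:clique}. Assume $\eps\le1/2$ and $k\beta\le1-\eps$. Define constants, all depending only on $\eps$, by
\[ M=\frac2\eps,\quad C=\frac M\eps,\quad b_0=\frac{e^{-18C}}{M^2},\quad A=1+\left\lceil\frac{2MC^2}{b_0\eps}\right\rceil,\quad K=4Ae^{4CA}. \]
We take $k$ large in terms of these constants.

\subsection{The replacement process}
Define random cliques $S_t$ of size $\min(t,k)$, for $0\le t\le Ak$, as follows. Let $S_0$ be empty. Having defined the distribution of $S_t$, let $\lambda_t$ minimize the corresponding $\Phi$ over the box $[1,M]^V$. Pick $U_t$ from $\nu^{\lambda_t}_{S_t}$.
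\begin{itemize}
\item If $t<k$, form $S_{t+1}$ by appending $U_t$.
\item If $t\ge k$, pick an independent uniform $I_t\in\{1,\ldots,k+1\}$, and replace the $I_t$'th member of $S_t$ by $U_t$. If $I_t=k+1$, do nothing.
\end{itemize}
The weights $\lambda_t$ are deterministic, so this is a time-inhomogeneous Markov chain. Since $\eps\le\lambda_t(N(S))\le M$,
\begin{equation}\label{bounded}
\mbox{the density of $\nu^{\lambda_t}_S$ lies between $1/M$ and $C$ on $N(S)$.}
\end{equation}
Conditional on all the $I_s$, the clique $S_t$ consists of the $U_s$ for a fixed set $J_t$ of times $s<t$, and (\ref{bounded}) describes each $U_s$ given its predecessors. It follows that any two coordinates of $S_t$ have joint density at most $C^2$ with respect to $\mu^2$.

\subsection{Concentration}
Part (i) below is the usual derivation of concentration from a coupling, as in \cite{Mar}.

\begin{lemma}\label{L:conc}
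Let $t\le Ak$.\\
(i) If $F$ is $1$-Lipschitz for Hamming distance, then $\var\,F(S_t)\le Kk$.\\
(ii) If $S_t$ is balanced and $\int g=0$, then
\[ \Ex\Big(\sum_{v\in S_t}g(v)\Big)^2\le\theta_kk^2\int g^2,\qquad\mbox{where }\theta_k:=\frac1k+\Big(\frac{4KC^4}k\Big)^{1/3}. \]
\end{lemma}
\begin{proof}
If $S,S'$ are at Hamming distance $d$, then $\mu(N(S)\triangle N(S'))\le2\beta d$. So $\nu^{\lambda_s}_S$ and $\nu^{\lambda_s}_{S'}$ are within $2C\beta d$ in total variation. Couple them optimally and use the same $I_s$. The expected distance then grows by a factor at most $1+2C\beta$ per step. Since $\beta\le1/k$, the conditional expectation of $F(S_t)$ given $S_s$ is an $e^{2CA}$-Lipschitz function of $S_s$. Given $S_s$, any two possible values of $S_{s+1}$ differ in at most two places. So the Doob martingale of $F(S_t)$ has increments at most $2e^{2CA}$, which proves (i).

For (ii), let $j$ be the size of $S_t$. Let $p(u,v)$ be the sum of the joint densities of all ordered pairs of distinct coordinates. The symmetric kernel $R=k^{-2}(p-j(j-1))$ satisfies $|R|\le C^2$. Because $S_t$ is balanced, every function $\phi$ satisfies
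\begin{equation}\label{quad}
\var\Big(\sum_{v\in S_t}\phi(v)\Big)=j\,\var_\mu(\phi)+k^2\langle\phi,R\phi\rangle .
\end{equation}
Suppose $R\phi=\theta\phi$, with $\theta>0$ and $\int\phi^2=1$. Then $|\phi|\le C^2/\theta$. So (i) and (\ref{quad}) give $k^2\theta\le4(C^2/\theta)^2Kk$, that is $\theta^3\le4KC^4/k$. Now apply (\ref{quad}) to $g$.
\end{proof}

\subsection{One step of the process}
For a clique $S$ of size $j$, define its {\em excess}
\[ \ex(S):=\mu(N(S))-(1-j\beta)\in[0,1]. \]
Write $n_S(u)=\sum_{v\in S}H(u,v)$ and $r(v)=\beta-\int H(v,\cdot)\ge0$. Since $\one\{n_S=0\}=1-n_S+(n_S-1)_+$,
\begin{equation}\label{excess}
\ex(S)=\int(n_S-1)_++\sum_{v\in S}r(v).
\end{equation}
In particular the excess increases when vertices are added to $S$.

\begin{lemma}\label{L:step}
For $k$ large and all $t\le Ak$, the clique $S_t$ is balanced, $U_t$ is uniform, and with $j=\min(t,k)$,
\[ h(U_t|S_t)\ge\log(1-j\beta)+\frac{\Ex\,\ex(S_t)}{2M}. \]
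\end{lemma}
\begin{proof}
If $S_t$ is balanced and $U_t$ is uniform, then $S_{t+1}$ is balanced. So by induction we may assume that $S=S_t$ is balanced. Write $\lambda=\lambda_t$ and $\sigma=1-j\beta\ge\eps$.

\smallskip\noindent{\em Uniformity.}
Suppose $f\not\equiv1$, and pick $u,v$ with $f(u)>1>f(v)$. By (\ref{grad}) and minimality over the box, $\lambda(u)=1$ and $\lambda(v)=M$. The variable $W=\lambda(N(S))\in[\eps,M]$ is a $2M\beta$-Lipschitz function of $S$. So Lemma \ref{L:conc}(i) gives $\var\,W\le4M^2K/k$. Writing $w=\Ex W$, it follows that $\Ex|1/W-1/w|=o(1)$ as $k\to\infty$. Now (\ref{density}) and (\ref{two-sided}) give
\[ f(u)\le\frac1w+o(1),\qquad f(v)\ge\frac{M\eps}w-o(1)=\frac2w-o(1). \]
Since $w\le M$, this contradicts $f(u)>f(v)$ for large $k$. So $f\equiv1$ and $h(U_t|S_t)=\Phi(\lambda)$.

\smallskip\noindent{\em Entropy.}
Put $\tilde H(u,v)=H(u,v)+r(u)r(v)/\int r$, omitting the last term if $r\equiv0$. This kernel is symmetric and non-negative, and each row has integral exactly $\beta$. The function
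\[ \one_{N(S)}-1+\sum_{v\in S}\tilde H(\cdot,v) \]
is non-negative and has integral $\ex(S)$. Integrate it against $\lambda\ge1$. With $\Lambda=\int\lambda$ and $g=\tilde H(\lambda-\Lambda)$, we get
\[ W\ge\sigma\Lambda-\sum_{v\in S}g(v)+\ex(S). \]
So $Z:=W/(\sigma\Lambda)$ satisfies $Z\ge1+\xi+\omega$, where
\[ \xi=-\frac1{\sigma\Lambda}\sum_{v\in S}g(v),\qquad \omega=\frac{\ex(S)}M\le\frac14 . \]
Also $Z\ge1/M$. We claim that
\begin{equation}\label{logZ}
\log Z\ge\xi+\omega/2-(4\log M)\,\xi^2 .
\end{equation}
For $\xi\ge-1/2$ this follows from $\log(1+x)\ge x-x^2$ (valid for $x\ge-1/2$) and $(\xi+\omega)^2\le2\xi^2+\omega/2$. For $\xi<-1/2$ the right side is below $-\log M$.

We have $\int g=0$, so $\Ex\xi=0$. We also have $\int g^2\le\beta^2\var_\mu(\lambda)$, so Lemma \ref{L:conc}(ii) gives $\Ex\xi^2\le\theta_k\var_\mu(\lambda)/\eps^2$. Finally, the strong concavity of $\log$ on $[1,M]$ gives $\log\Lambda-\int\log\lambda\ge\var_\mu(\lambda)/(2M^2)$. Combining these with (\ref{logZ}),
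\begin{eqnarray*}
\Phi(\lambda)&=&\log\sigma+\Ex\log Z+\log\Lambda-\int\log\lambda\\
&\ge&\log\sigma+\frac{\Ex\omega}2+\Big(\frac1{2M^2}-\frac{4\theta_k\log M}{\eps^2}\Big)\var_\mu(\lambda).
\end{eqnarray*}
The last coefficient is positive for large $k$.
\end{proof}

\subsection{Comparing different times}
Let $\chi(u)$ be the $\mu^2$-measure of the set of adjacent pairs $(x,x')$ that both conflict with $u$. Set
\[ D:=\binom k2\int\chi+k\int r . \]
This vanishes for the Tur\'an graph in section \ref{sec:obs}(i), with $\beta=1/q$. The point of the next lemma is that its constants do not depend on $A$.

\begin{lemma}\label{L:defect}
For $k$ large and $k\le t\le Ak$, we have $b_0D\le\Ex\,\ex(S_t)\le C^2D$.
\end{lemma}
\begin{proof}
The last term of (\ref{excess}) has expectation $k\int r$. So it is enough to show, for each $u$,
\[ b_0\binom k2\chi(u)\ \le\ \Ex(n_{S_t}(u)-1)_+\ \le\ C^2\binom k2\chi(u). \]
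The upper bound follows from $(m-1)_+\le\binom m2$ and the bound $C^2$ on joint densities.

For the lower bound, condition on all the $I_s$. Fix times $s<s'$ in $J_t$, and an adjacent pair $(x,x')$ that both conflict with $u$. Consider the event that $U_s=x$, that $U_{s'}=x'$, and that
\begin{itemize}
\item $U_i$ is adjacent to $x$, for each $i\in J_s$;
\item $U_i$ is adjacent to $x'$, for each $i\in J_{s'}\setminus\{s\}$;
\item $U_i$ is adjacent to $u$, for each $i\in J_t\setminus\{s,s'\}$.
\end{itemize}
Reveal the $U_i$ in order. At most $3k$ times other than $s,s'$ are constrained. At each of them $U_i$ must avoid a set of measure at most $3\beta$, which by (\ref{bounded}) has conditional probability at least $1-3C\beta$. If the earlier requirements hold, then $x\in N(S_s)$ and $x'\in N(S_{s'})$. So each of these two vertices is picked with conditional probability at least $1/(Mn)$. For $k\ge6C$ the event therefore has probability at least
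\[ (1-3C\beta)^{3k}(Mn)^{-2}\ge b_0n^{-2}. \]
On this event, exactly the members $U_s$ and $U_{s'}$ of $S_t$ conflict with $u$. So the events for different $(s,s',x,x')$ are disjoint, and each implies $n_{S_t}(u)=2$. Summing gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:clique}, case (b)]
Put $h^*=\sum_{j<k}\log(1-j\beta)$. Lemma \ref{L:step} and (\ref{sym}) give $h(\bar S_k)\ge h^*$. In the other direction, write $\bar S_{Ak}=(Y_1,\ldots,Y_k)$. The chain rule, the monotonicity of the excess and Lemma \ref{L:defect} give
\[ h(\bar S_{Ak})\le\sum_{j<k}\Ex\log\big(1-j\beta+\ex(Y_1,\ldots,Y_j)\big)\le h^*+kC^2D/\eps . \]
For $k\le t<Ak$, let $X^t$ be $(S_t,U_t)$ in random order. This is an exchangeable balanced $(k+1)$-clique, and its first $k$ coordinates are distributed as $\bar S_{t+1}$. By (\ref{sym}) and Lemmas \ref{L:step} and \ref{L:defect},
\[ h(X^t_{k+1}|X^t_1,\ldots,X^t_k)\ge\log(1-k\beta)+\frac{b_0D}{2M}+h(\bar S_t)-h(\bar S_{t+1}). \]
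Average over the $(A-1)k$ values of $t$. The last two terms telescope, so the average is at least
\[ \log(1-k\beta)+D\Big(\frac{b_0}{2M}-\frac{C^2}{(A-1)\eps}\Big). \]
By the choice of $A$ this is at least $\log(1-k\beta)$. So some $X^t$ is as required.
\end{proof}

\section{From random cliques to Hamilton cycles}\label{sec:count}
We now prove Theorem \ref{T:main}, combining the random walks (\ref{walk}) with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Fix $k$ and $\beta$, and let $n\to\infty$. In both cases we have $\gamma:=(1-(k+1)\beta)/2>0$, after increasing $k_0$ if necessary.

Take $\eta>0$ small enough that $\beta':=\beta+4\eta$ satisfies $(k+1)\beta'\le1-\gamma$, and that Proposition \ref{P:clique} applies with $\beta'$. In case (b) we use that proposition with $\eps/2$ in place of $\eps$. Take $\ell,\rho$ from Lemma \ref{L:connect} with $\tau=\gamma/2$. Put
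\[ \sigma=1-k\beta',\qquad \alpha=\eta\gamma^{2k}/(4k). \]
Then choose $\zeta<\alpha/4$, and finally an integer $L>\max(k,2\ell/(\zeta\eta))$.

\paragraph{An absorbing path.}
Grow a $k$-path on $\lfloor\eta n\rfloor$ vertices, picking each vertex uniformly from the unused common neighbors of the previous $k$ (or of all previous vertices, at the start). Cut it into consecutive blocks of length $2k$. Call a block {\em good} for $v$ if it lies in $N(v)$.

At each step at least $(1-(k+1)\beta-\eta)n\ge\gamma n$ of the choices lie in $N(v)$. So each block is good for $v$ with conditional probability at least $\gamma^{2k}$. By the Chernoff bound, with probability at least $1/2$ every vertex has at least $\alpha n$ good blocks. Each outcome has probability at most $(\gamma n)^{-\lfloor\eta n\rfloor}$. So there are at least $\frac12(\gamma n)^{\lfloor\eta n\rfloor}$ paths with this property. Fix one of them.

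\paragraph{The main part.}
We extend the path in rounds, each using $L+\ell$ vertices. Let $V_i$ be the set of unused vertices after $i$ rounds, so that $m_i:=|V_i|=n-\lfloor\eta n\rfloor-i(L+\ell)$. We run $i^*$ rounds, where $i^*$ is the largest integer with $m_{i^*}\ge\zeta n$. For $v\in V$, let $B_i(v)$ be the proportion of $V_i$ that conflicts with $v$. Then $B_0(v)\le\beta+2\eta$. We declare failure and stop if ever $B_i(v)>\beta'$ for some $v$.

Suppose we have not failed after $i$ rounds. Apply Proposition \ref{P:clique} in $G[V_i]$, to get a random $k$-walk $Y$ of length $L$. Its terms are uniform on $V_i$. By (\ref{walk}), its relative entropy with respect to the uniform distribution on $V_i^L$ is at most $\kappa:=L\log(1/\sigma)$.

Sequences with a repeated term form a proportion at most $L^2/m_i$ of $V_i^L$. So the probability $p$ that $Y$ has a repeated term satisfies
\[ p\le(\kappa+\log2)/\log(m_i/L^2)=o(1). \]
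Condition on there being no repeat. Each marginal changes by at most $p$ in total variation, and for large $n$ the entropy is still at least
\[ L\log m_i-\frac{\kappa+\log2}{1-p}\ge L\log m_i-\kappa-1 . \]
Sample this conditioned $Y$.

Next join the end of the current path to the start of $Y$, using $\ell$ distinct vertices of $V_i\setminus Y$. To count the ways of doing so, apply Lemma \ref{L:connect} to the graph induced on $V_i\setminus Y$ together with the two $k$-cliques being joined. Discard the $O(m_i^{\ell-1})$ sequences that repeat a vertex or meet those cliques. At least $\frac12\rho m_i^\ell$ choices remain, and we pick one uniformly. So, given the past, the round has entropy at least
\[ E_i:=(L+\ell)\log m_i+L\log\sigma-1-\log(2/\rho). \]

We check that failure is unlikely. Given the past, the expected number of terms of $Y$ conflicting with $v$ is at least $L(B_i(v)-p)\ge LB_i(v)-\ell$. Hence
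\[ \Ex[B_{i+1}(v)\mid\mbox{past}]\le B_i(v)+\frac{2\ell}{\zeta n},\qquad |B_{i+1}(v)-B_i(v)|\le\frac{L+\ell}{\zeta n}. \]
There are at most $n/L$ rounds, so the total drift is at most $2\ell/(\zeta L)<\eta$. By Azuma's inequality and a union bound over $v$, failure has probability $e^{-\Omega(n)}$.

Let $N^*$ be the number of successful outcomes. The entropy of the whole outcome is at least $(1-e^{-\Omega(n)})\sum_{i<i^*}E_i$. It is at most $\log2+\log N^*+e^{-\Omega(n)}n\log n$. So for large $n$,
\[ \log N^*\ge\sum_{i<i^*}E_i-1\ge\log\frac{m_0!}{m_{i^*}!}+n\log\sigma-\frac nL\big(1+\log(2/\rho)\big)-1 . \]

\paragraph{Closing and absorbing.}
For each successful outcome, use Lemma \ref{L:connect} once more to close the path into the $k$-th power of a cycle, using a fixed choice of $\ell$ vertices of $V_{i^*}$. There remain $w:=m_{i^*}-\ell=(\zeta+o(1))n$ vertices.

Insert each remaining vertex $v$ in the middle of a block that is good for $v$, using distinct blocks for distinct vertices. The $2k$ vertices within distance $k$ of $v$ are exactly those of its block, and other distances only increase. So the result is an ordering counted by $\Psi_k(G)$. There are at least $(\alpha n-w)^w\ge(\alpha n/2)^w$ ways to make the insertions. The final ordering, together with the set of positions of the inserted vertices, determines all the choices made. Therefore
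\[ \Psi_k(G)\ \ge\ \tfrac12(\gamma n)^{\lfloor\eta n\rfloor}\ \frac{m_0!}{m_{i^*}!}\ \sigma^n\,e^{-(1+\log(2/\rho))n/L-1}\ (\alpha n/2)^w\Big/\binom nw . \]
Since $n!\le n^{\lfloor\eta n\rfloor}\,(m_0!/m_{i^*}!)\,n^{w+\ell}$, we conclude that
\[ \log c_k(\beta)\ge\log\sigma+\eta\log\gamma-\frac{1+\log(2/\rho)}L+\zeta\log\frac\alpha2+\zeta\log\zeta+(1-\zeta)\log(1-\zeta). \]
Let $L\to\infty$, then $\zeta\to0$, then $\eta\to0$. This gives $c_k(\beta)\ge1-k\beta$. The matching upper bound, when $1/\beta$ is an integer, is in section \ref{sec:obs}(i). \qed

\end{document}
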